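\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\mc}{\mathcal}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Obs}{Obs}
\title{Control from an Interior Hypersurface without Transversality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Sigma$ be a smooth hypersurface in a compact Riemannian manifold $M$ without boundary. We prove that the wave equation is controllable by single and double layers on $\Sigma$ if and only if every geodesic meets a fixed compact part of the control region. The contact may be tangential, of any order. Under this condition, Laplace eigenfunctions satisfy $\|\phi\|_{L^2(M)}\le C(\|\phi\|_{L^2(\Sigma)}+\lambda^{-3/4}\|\p_\nu\phi\|_{L^2(\Sigma)})$, and the powers of $\lambda$ are optimal. This removes the transversality assumption of Galkowski and L\'eautaud. We also disprove the weighted upper and lower bounds that they conjectured. A lower bound with different weights holds when $\Sigma$ contains no geodesic, and it is two-sided when $\Sigma$ is curved. Manifolds with boundary are treated under an extra assumption on the rays that do not cross $\Sigma$.
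\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $(M,g)$ be a compact connected Riemannian manifold of dimension $n\ge2$, possibly with boundary, and let $\Sigma$ be a smooth hypersurface in its interior. We ask how much of a wave, or of an eigenfunction
\begin{equation}\label{eig}
-\Delta_g\phi=\lambda^2\phi,\qquad \phi|_{\p M}=0,
\end{equation}
is seen by its Cauchy data on $\Sigma$. Galkowski and L\'eautaud \cite[Theorem 1.1]{GL} proved that
\begin{equation}\label{GLbound}
\|\phi\|_{L^2(M)}\le C\big(\|\phi\|_{L^2(\Sigma)}+\la\lambda\ra^{-1}\|\p_\nu\phi\|_{L^2(\Sigma)}\big)
\end{equation}
if every geodesic of some fixed length crosses $\Sigma$ \emph{transversally}. They showed that \eqref{GLbound} can fail when some geodesics are only tangent to $\Sigma$, and left that case open. The simplest form of our answer is the following.

\begin{theorem}\label{t:simple}
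Let $\p M=\emptyset$ and let $\Sigma$ be a closed cooriented hypersurface that meets every geodesic segment of some fixed length. There is $C>0$ such that all solutions of \eqref{eig} satisfy
\[
\|\phi\|_{L^2(M)}\le C\big(\|\phi\|_{L^2(\Sigma)}+\la\lambda\ra^{-3/4}\|\p_\nu\phi\|_{L^2(\Sigma)}\big).
\]
For the equator of $S^2$, neither term on the right can be multiplied by a negative power of $\la\lambda\ra$.
\end{theorem}

For the general statements we use the setting of \cite{GL}. Thus $\Sigma$ is the closure of an open subset of a compact cooriented hypersurface $\Sigma_0\subset\Int M$, and $\Sigma\cap\p\Sigma_0=\emptyset$. We call $\Sigma$ \emph{closed} if it is a compact submanifold without boundary. Let $(x_1,x')$ be Fermi coordinates on a collar $\mc C=(-\e_0,\e_0)\times\Int\Sigma$, with $\p_\nu=\p_{x_1}$. A \emph{ray} is a unit speed generalized geodesic \cite{MS}. We always assume that geodesics have no contact of infinite order with $\p M$. Fix $T>0$ and put $\mc O=(0,T)\times\Int\Sigma$.

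\begin{definition}
(i) The \emph{geometric control condition} (GCC) holds if there is a compact set $\mc K\subset\mc O$ such that every ray $\gamma$ has $(t,\gamma(t))\in\mc K$ for some $t$.

(ii) A ray \emph{crosses} $\Sigma$ if, on some subinterval of $(0,T)$, it stays in $\mc C$ and $x_1\circ\gamma$ takes both signs. \emph{Assumption} (B) is that every ray that does not cross $\Sigma$ meets $\p M$ only transversally during $(0,T)$.

(iii) A \emph{chord} of $\gamma$ is a connected component of $\{t\in(0,T):\gamma(t)\in\Int\Sigma\}$ that is an open interval. We set $\beta=1/6$ if no ray has a chord, and $\beta=1/4$ otherwise.
\end{definition}

Assumption (B) is void if $\p M=\emptyset$. The transversal condition of \cite{GL} implies both GCC and (B). For closed $\Sigma$, the absence of chords means that $\Sigma$ contains no geodesic segment of length $T$.

\subsection{Controllability for the wave equation}

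With $\Box=\p_t^2-\Delta_g$, consider
\begin{equation}\label{control}
\Box v=f_0\delta_\Sigma+f_1\delta'_\Sigma,\qquad v|_{\p M}=0,\qquad (v,\p_tv)|_{t=0}=(v_0,v_1),
\end{equation}
where $\la f_0\delta_\Sigma+f_1\delta_\Sigma',u\ra=\la f_0,u|_\Sigma\ra-\la f_1,\p_\nu u|_\Sigma\ra$. The controls are distributions with compact support in $\mc O$. The solution is the distribution obtained by solving \eqref{control} on each Dirichlet eigenspace. For a solution of $\Box u=0$, $u|_{\p M}=0$, and for $\chi\in C_c^\infty(\mc O)$, put
\[
\Obs_\chi(u)=\|\chi u|_\Sigma\|_{H^1(\R;L^2(\Sigma))}+\|\chi\p_\nu u|_\Sigma\|_{H^\beta(\R;L^2(\Sigma))}\in[0,\infty].
\]

\begin{theorem}\label{t:control}
Assume \textup{(B)}. The following are equivalent.
\begin{enumerate}
\item[(i)] GCC holds.
\item[(ii)] There are $\chi\in C_c^\infty(\mc O)$ and $C>0$ such that $\|(u,\p_tu)|_{t=0}\|_{H^1\times L^2}\le C\Obs_\chi(u)$ for all finite energy solutions $u$.
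\item[(iii)] For all $(v_0,v_1)\in L^2\times H^{-1}$ there are $f_0\in H^{-1}(\R;L^2(\Sigma))$ and $f_1\in H^{-\beta}(\R;L^2(\Sigma))$, compactly supported in $\mc O$, such that $v=0$ for $t\ge T$.
\item[(iv)] The same holds with $f_0,f_1$ arbitrary distributions compactly supported in $\mc O$.
\end{enumerate}
For the equator of $S^2$, \textup{(iii)} is false if $\beta=1/4$ is replaced by a smaller number.
\end{theorem}

This is the analogue for layers of the necessary and sufficient condition of Bardos--Lebeau--Rauch \cite{BLR} and Burq--G\'erard \cite{BG}. Under the transversal condition, controllability is \cite[Theorem 1.5]{GL}, which gives in that case the better regularity $f_1\in L^2$.

\subsection{Eigenfunction restriction bounds}

Theorem \ref{t:simple} is a special case of the next result.

\begin{theorem}\label{t:eig}
Under GCC and \textup{(B)}, all solutions of \eqref{eig} satisfy
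\[
\|\phi\|_{L^2(M)}\le C\big(\|\phi\|_{L^2(\Sigma)}+\la\lambda\ra^{\beta-1}\|\p_\nu\phi\|_{L^2(\Sigma)}\big).
\]
\end{theorem}

Now let $\Sigma$ be closed, $\lambda\ge1$ and $R_\lambda=1+\lambda^{-2}\Delta_\Sigma$. Conjecture 3 of \cite{GL} concerns the quantities
\[
\mathsf D(\phi)=\|(R_\lambda)_+^{1/4}\phi|_\Sigma\|_{L^2},\qquad
\mathsf N(\phi)=\|((R_\lambda)_++\lambda^{-1})^{-1/4}\lambda^{-1}\p_\nu\phi|_\Sigma\|_{L^2}.
\]
It asserts that $\mathsf D+\mathsf N\le C\|\phi\|_{L^2(M)}$ always, and that the reverse inequality holds if every ray meets $\Sigma$ in a fixed time. The bound on $\mathsf D$ was conjectured earlier by Galkowski \cite{Ga}. Each of these assertions is false.

\begin{theorem}\label{t:false}
There are smooth closed hypersurfaces $\Sigma$, and normalized eigenfunctions with $\lambda\to\infty$, such that:
\begin{enumerate}
\item[(a)] $M$ is the unit disc and $\mathsf N(\phi)\ge c\lambda^{1/12}$;
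\item[(b)] $M=S^2$ and $\mathsf D(\phi)\to\infty$;
\item[(c)] $M=S^3$, every geodesic segment of length $\pi$ meets $\Sigma$, and $\mathsf D(\phi)+\mathsf N(\phi)\to0$.
\end{enumerate}
\end{theorem}

A weighted estimate does hold at the Airy scale.

\begin{theorem}\label{t:weighted}
Let $\Sigma$ be closed and put $W_\lambda=|R_\lambda|+\lambda^{-2/3}$. Assume GCC and \textup{(B)}, and that no ray has a chord. Then all solutions of \eqref{eig} with $\lambda\ge1$ satisfy
\[
\|\phi\|_{L^2(M)}\le C\big(\|W_\lambda^{1/4}\phi|_\Sigma\|_{L^2}+\|W_\lambda^{-1/4}\lambda^{-1}\p_\nu\phi|_\Sigma\|_{L^2}\big).
\]
If the second fundamental form of $\Sigma$ is definite, the reverse inequality holds as well.
\end{theorem}

Upper bounds for traces are due to Tataru \cite{Tat}, Burq--G\'erard--Tzvetkov \cite{BGT}, Christianson--Hassell--Toth \cite{CHT} and Tacy \cite{Tac}. The reverse inequality in Theorem \ref{t:weighted} is an endpoint form of the weighted bounds of \cite{Ga} and is close to the estimates of \cite{Tat}. We include it to show that the weights are the right ones. The other lower bounds we know of use special structure: flat tori \cite{BR}, ergodicity along a subsequence of density one \cite{TZ,DZ}, negatively curved surfaces \cite{GZ}, or integrability together with a transversal point \cite{WX}.

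We do not remove Assumption (B) when $\p M\neq\emptyset$. We also do not decide whether the lower bound conjectured in \cite{GL} holds with a loss of $\lambda^\e$, or for analytic $\Sigma$.

\subsection{Sketch of the proofs and organization of the paper}

A defect measure may sit on a single ray that touches $\Sigma$ without crossing it. All nearby rays meet $\Sigma$ somewhere, but a measure cannot use this fact. We use it at a smaller scale.

Section \ref{s:prelim} reduces the problem to sequences of waves of frequency $1/h$. In Section \ref{s:layer} we show that small Cauchy data force a wave to avoid a layer of width $h^{2/3}$ around $\Sigma$. In Section \ref{s:high} we cut the wave into pieces living in phase space balls of radius $h^{1/3}$. This does not spoil the layer. On such a ball, the signed distance to $\Sigma$ at time $t$ is an affine function of the initial point, up to an error comparable to the width of the layer. A typical piece therefore satisfies, with probability close to one, a system of linear inequalities in noncommuting observables. Section \ref{s:linear} shows that such a system has a classical solution. That solution is a ray that misses $\Sigma$, contradicting GCC.

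Section \ref{s:end} deduces the positive results by the compactness--uniqueness and duality arguments of \cite{BLR,GL}. The examples are in Appendix \ref{s:examples}.

\section{Preliminary definitions}\label{s:prelim}

We use the semiclassical calculus of \cite{Zw}, and write $r=h^{1/3}$ throughout. On $\mc C$ the Riemannian volume is $J\,dx_1dS$, where $dS$ is the measure on $\Sigma$ and $J|_{x_1=0}=1$. We shall use the formula
\begin{equation}\label{fourier}
a(\xi)=a(0)+\frac1{2\pi}\int\widehat{a'}(s)\frac{e^{is\xi}-1}{is}\,ds
\end{equation}
to estimate commutators with functions of a selfadjoint operator.

Let $\Lambda=\sqrt{-\Delta_g}$ with Dirichlet conditions, $U(t)=e^{-it\Lambda}$, and let $E_h$ be the spectral subspace $\{1/2\le h\Lambda\le2\}$. We consider sequences $h\to0$ and $f_h\in E_h$ with $\|f_h\|\le1$, and write
\[
u(t)=U(t)f_h,\qquad \dot u=ih\p_tu=h\Lambda u,\qquad u_D=u|_\Sigma,\qquad u_N=h\p_\nu u|_\Sigma .
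\]
Embed a neighborhood of $\Sigma$ in $\Sigma_0$ isometrically in a closed manifold $\widehat\Sigma$, taking $\widehat\Sigma=\Sigma$ if $\Sigma$ is closed. On $\mc H=L^2(\R\times\widehat\Sigma)$ put
\[
R=(hD_t)^2+h^2\Delta_{\widehat\Sigma},\qquad W=|R|+h^{2/3}.
\]

\begin{definition}
The sequence is \emph{weakly invisible} if for every compact subset of $\mc O$ there is $\chi\in C_c^\infty(\mc O)$, equal to $1$ near it, such that
\begin{equation}\label{weak}
\|W^{1/4}\chi u_D\|_{\mc H}+\|W^{-1/4}\chi u_N\|_{\mc H}\to0 .
\end{equation}
It is \emph{strongly invisible} if $\|\chi u_D\|_{\mc H}+h^{-1/4}\|\chi u_N\|_{\mc H}\to0$ for all $\chi\in C_c^\infty(\mc O)$.
\end{definition}

The function $\chi u_D$ has bounded semiclassical frequency modulo $O(h^\infty)$. Hence \eqref{weak} follows from $\|\chi u_D\|+h^{-1/6}\|\chi u_N\|\to0$, and strong invisibility implies weak invisibility. The main step is the following.

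\begin{theorem}\label{t:high}
Assume GCC and \textup{(B)}. A strongly invisible sequence satisfies $\|f_h\|\to0$. If no ray has a chord, so does a weakly invisible sequence.
\end{theorem}

We use two standard facts about propagation.

\smallskip\noindent
(P1) If $\|f_h\|\not\to0$, there is a ray $\gamma$ with the following property. Whenever $\gamma(t_0)\in\Int M$, some semiclassical measure of $\dot u(t_0)$ has in its support a positive multiple of the covector of $\gamma$ at time $t_0$. If $\p M=\emptyset$, this is Egorov's theorem. In general it follows from the invariance, under the generalized flow, of the support of the defect measure of $hu$ in $H^1$ \cite{Leb,BL}.

\smallskip\noindent
(P2) Let $B$ be a pseudodifferential operator microlocalized near a nonzero interior covector. Suppose the corresponding ray meets $\p M$ only transversally between times $0$ and $t$, and lies in $\Int M$ at time $t$. Then, modulo $O(h^\infty)$, $U(t)B$ is a compactly microlocalized Fourier integral operator associated with the broken geodesic flow, depending smoothly on $t$. See \cite[Chapter 10]{Zw}, and \cite[Chapter 3]{SV} or \cite[Appendix A]{DZ} for reflections.

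\section{Traces and the layer around $\Sigma$}\label{s:layer}

Fix $\chi\in C_c^\infty(\mc O)$, and $\chi_1\in C_c^\infty((-\e_0,\e_0))$ equal to $1$ near $0$. View $\tilde u=\chi_1(x_1)\chi J^{1/2}u$ as a function of $x_1\in\R$ with values in $\mc H$. Let $\Delta_{x_1}$ be the Laplacian of the level set of $x_1$, and put $R(x_1)=(hD_t)^2+h^2J^{1/2}\Delta_{x_1}J^{-1/2}$. Choose a selfadjoint, compactly microlocalized tangential operator $\Xi$ on $\mc O$ that is microlocally the identity on the tangential frequencies of $\tilde u$. Put $Q(x_1)=\chi_2(x_1)\Xi(R(x_1)-R)\Xi$, with a cutoff $\chi_2=1$ near $\supp\chi_1$. Then $Q$ is a smooth family of bounded selfadjoint pseudodifferential operators, $Q(0)=0$, and
\[
\big((hD_{x_1})^2-R-Q(x_1)\big)\tilde u=O_{L^2}(h).
\]
Rescale by setting $X=h^{-2/3}x_1$, $D=D_X$, and
\[
v(X)=h^{1/6}\tilde u(x_1),\quad \mc R=h^{-2/3}R,\quad V(X)=h^{-2/3}Q(x_1),\quad K=V',\quad \mc P=D^2-\mc R-V.
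\]
In operator norm, $K=O(1)$, $K'=O(h^{2/3})$ and $[\mc R,K]=O(h^{1/3})$. In $L^2(\R_X;\mc H)$ we have
\begin{equation}\label{apriori}
\|v\|\le Ch^{-1/6},\qquad\|Dv\|\le Ch^{-1/2},\qquad\|\mc Pv\|\le Ch^{1/6}.
\end{equation}
The function $Kv$ also satisfies \eqref{apriori}, because the commutator of $Q'(x_1)$ with the unscaled operator is $O(h)$. Finally $v(0)=h^{1/6}\chi u_D$ and $v'(0)=h^{-1/6}\chi(u_N+O(h)u_D)$. Hence, for small $h$,
\begin{equation}\label{data}
\|\la\mc R\ra^{1/4}v(0)\|+\|\la\mc R\ra^{-1/4}v'(0)\|\asymp\|W^{1/4}\chi u_D\|+\|W^{-1/4}\chi u_N\|.
\end{equation}

Although $v$ may be large, $Kv$ is locally bounded. The first commutator below is similar to one used in \cite{Tac}. Put $\omega=\la X\ra^{-1}$.

\begin{lemma}\label{l:comm}
We have $\|Kv\|_{H^{-1}(\R;\mc H)}\le C$. If $w$ satisfies \eqref{apriori} and $\|w\|_{H^{-1}}\le C$, then $\|\omega w\|_{H^{1/2}}\le C$.
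\end{lemma}

\begin{proof}
If $w_1,w_2$ satisfy \eqref{apriori} and $\mc M$ is bounded, then $\la[\mc P,\mc M]w_1,w_2\ra=O(1)$. For each multiplier $a$ used below, $\widehat{a'}$ decays exponentially. By \eqref{fourier} and $V(X)-V(X-s)=sK(X)+O(s^2h^{2/3})$,
\[
i[a(D),V]=a'(D)K+O(h^{2/3}).
\]
Take $\mc M=\arctan D$, $w_1=v$ and $w_2=Kv$. This gives $\|\la D\ra^{-1}Kv\|^2\le C$.

Next take $\mc M=\arctan(X)a(D)$, where $a'(\xi)=O(\la\xi\ra^{-2})$, and $w_1=w_2=w$. We have
\[
i[\mc P,\mc M]=\big(2\omega^2D-i(\omega^2)'\big)a(D)+\arctan(X)a'(D)K+O(h^{2/3}).
\]
The middle term maps $H^{-1}$ to $H^1$ boundedly. Therefore
\[
\big|\big\la(2\omega^2D-i(\omega^2)')a(D)w,w\big\ra\big|\le C.
\]
For $a=\xi\la\xi\ra^{-2}$ we have $Da(D)=1-\la D\ra^{-2}$. We obtain $\|\omega w\|^2\le C+C\|\omega w\|$, so $\|\omega w\|\le C$. For $a=\xi\la\xi\ra^{-1}$ we have $Da(D)=\la D\ra-\la D\ra^{-1}$. The operators $\omega\la D\ra\omega^{-1}-\la D\ra$ and $\omega a(D)\omega^{-1}$ are bounded, so now $\|\omega w\|_{H^{1/2}}\le C$.
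\end{proof}

Since $V(X)=XK(X)+O(h^{2/3}X^2)$, the lemma gives
\begin{equation}\label{source}
(D^2-\mc R)v=F,\qquad F=Vv+\mc Pv,\qquad\|\omega^2F\|\le C.
\end{equation}
For a function $a$ supported in $\mc C$, put $\mc N(a)=\|\la r^2D_{x_1}\ra^{1/2}a\|_{L^2(dx_1dS)}$.

\begin{proposition}\label{p:layer}
If \eqref{weak} holds for $\chi$, then for every $\psi\in C_c^\infty(\R)$,
\[
\int\Big(\mc N\big(\psi(x_1/r^2)\chi u\big)^2+\mc N\big(\psi(x_1/r^2)h\p_t(\chi u)\big)^2\Big)dt=o(r).
\]
\end{proposition}

\begin{proof}
Multiplication by $J^{\pm1/2}$ is bounded for $\mc N$, and $\tilde u$ has bounded time frequency modulo $O(h^\infty)$. It therefore suffices to show that $v\to0$ in $H^{1/2}((-X_0,X_0);\mc H)$ for each $X_0$.

Let $\theta$ be smooth, equal to $1$ on $(-\infty,-2]$ and to $0$ on $[-1,\infty)$. For $\mu\ge2$ put $v_e=\theta(\mc R/\mu)v$. Apply $\theta(\mc R/\mu)$ to \eqref{source} and pair with $\omega^4v_e$. Since $|(\omega^2)'|\le\omega^2$,
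\[
\|D(\omega^2v_e)\|^2+(\mu-1)\|\omega^2v_e\|^2\le C\|\omega^2v_e\|.
\]
Thus $\|\omega^2v_e\|_{H^1}\le C\mu^{-1/2}$, uniformly in $h$.

Fix $\mu$ and put $v_*=v-v_e$. On $(-X_0,X_0)$ we have $[\theta(\mc R/\mu),V]=O(h^{1/3})$. By \eqref{apriori},
\[
v_*''+\mc Rv_*=-Vv_*+o_{L^2}(1),
\]
and $v_*$ has $\mc R$-spectrum in $[-2\mu,\infty)$. For $\kappa\ge-2\mu$, consider $\cos(X\sqrt\kappa)$ and $\sin(X\sqrt\kappa)/\sqrt\kappa$ on $(-X_0,X_0)$. Their sup norms are $O(1)$ and $O(\la\kappa\ra^{-1/2})$. Their $H^{1/2}$ norms are $O(\la\kappa\ra^{1/4})$ and $O(\la\kappa\ra^{-1/4})$. By \eqref{data}, the homogeneous part of Duhamel's formula for $v_*$ tends to $0$ in $L^\infty\cap H^{1/2}$. Gronwall's lemma gives $v_*\to0$ in $L^\infty$. The Duhamel integral then tends to $0$ in $H^1$. Hence $\limsup\|v\|_{H^{1/2}(-X_0,X_0)}\le C_{X_0}\mu^{-1/2}$, and we let $\mu\to\infty$.
\end{proof}

\begin{proposition}\label{p:upper}
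If the second fundamental form of $\Sigma$ is definite, the quantities in \eqref{data} are bounded.
\end{proposition}

\begin{proof}
Lemma \ref{l:comm} applies to $Kv$. It also applies to $(R+Q)v=h^{2/3}(D^2v-\mc Pv)$, which satisfies \eqref{apriori} and is $O(h^{1/6})$ in $H^{-1}$. If $\supp\chi_1$ is small, the symbols of $Q'$ and $R+Q$ have no common zero on the tangential frequencies of $\tilde u$. A tangential parametrix then gives $\|\omega v\|_{H^{1/2}}\le C$. By \eqref{source} and the spectral theorem, it remains to check that
\[
\la\kappa\ra^{1/4}|y(0)|+\la\kappa\ra^{-1/4}|y'(0)|\le C\big(\|y\|_{H^{1/2}(-1,1)}+\|y''+\kappa y\|_{L^2(-1,1)}\big),\qquad\kappa\in\R.
\]
For homogeneous solutions this follows from their explicit form. In general, subtract a particular solution. If $\kappa\ge-1$, use the one with zero data at $0$. If $\kappa<-1$, use convolution with the decaying fundamental solution. In both cases its $H^1$ norm and its weighted data at $0$ are bounded by $C\|y''+\kappa y\|_{L^2}$.
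\end{proof}

\section{Linear inequalities in phase space}\label{s:linear}

For a nonconstant real affine function $\ell$ on $\R^{2n}$, let $\hat\ell=\ell^w(x,hD)$ and $\Pi_\ell=1_{(0,\infty)}(\hat\ell)$. The operator $e^{is\hat\ell}$ is a phase space translation of length $h|s||\nabla\ell|$. A family $\mc L$ of such functions is \emph{$c$-paired} if each $\ell\in\mc L$ has a partner $\ell'\in\mc L$ with $|\{\ell,\ell'\}|\ge c|\nabla\ell||\nabla\ell'|$.

\begin{proposition}\label{p:linear}
Given $n\ge1$, $p\ge0$ and $c>0$, there is $\e>0$, independent of $h$, with the following property. Let $\mc L_0,\dots,\mc L_p$ be finite families, of which $\mc L_1,\dots,\mc L_p$ are $c$-paired. Let $\varphi_0=\varphi,\varphi_1,\dots,\varphi_p\in L^2(\R^n)$ satisfy $\|\varphi\|=1$ and
\[
\|\Pi_\ell\varphi-\varphi_j\|\le\e\qquad(\ell\in\mc L_j,\ 0\le j\le p).
\]
Then there are $z\in\R^{2n}$ and signs $\sigma_0=1,\sigma_1,\dots,\sigma_p$ such that $\sigma_j\ell(z)\ge0$ for all $j$ and all $\ell\in\mc L_j$.
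\end{proposition}

For $n=1$, $p=0$ and three half-planes, this is the strict upper bound in Tsirelson's precession problem \cite{Ts}; see \cite{ZS} for bounds by Wigner functions. The families with $j\ge1$ are needed only for chords.

\begin{proof}
By scaling, take $h=1$ and $|\nabla\ell|=1$. We argue by induction on $p$, and suppose there is a sequence of counterexamples with $\e\to0$. For each choice of signs, Helly's theorem gives at most $2n+1$ of the half-spaces with empty intersection. Keep only these and one partner for each. The families then have bounded cardinality. By the induction hypothesis we may assume that $\mc L_1,\dots,\mc L_p$ are nonempty, so the $\varphi_j$ are bounded. We say that a sequence $y$ \emph{lives in} $\{\ell\ge0\}$ if $(1-\Pi_\ell)y\to0$.

\medskip\noindent\textbf{Step 1: convex constraints.}
The Wigner function $\mc W(y)$ is the image of $y\otimes\bar y$ under an $L^2$ isometry, and $\int\mc W(y)\mc W(y')=|\la y,y'\ra|^2$. If $\Pi_\ell y=y$, then $\mc W(y)$ is supported in $\{\ell\ge0\}$. This is clear when $\ell$ is a position coordinate, and follows in general by metaplectic covariance. Hence $\mc W(\varphi)$ is $o(1)$ in $L^2$ outside
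\[
\Gamma=\{z:\ell(z)\ge0\text{ for all }\ell\in\mc L_0\}.
\]
So $\Gamma\ne\emptyset$, which settles the case $p=0$. Moreover, $\varphi$ lives in every half-space $\{\ell\ge0\}$ containing $\Gamma$. Indeed, $y=(1-\Pi_\ell)\varphi$ satisfies $\|y\|^4=\int\mc W(\varphi)\mc W(y)\le o(1)\|y\|^2$.

By Fourier--Motzkin elimination, there are a family $\mc L_0'$ of bounded cardinality, with unit gradients, and numbers $a_\ell$ such that
\begin{equation}\label{FM}
\Gamma+[-\delta,\delta]^{2n}=\{z:\ell(z)+a_\ell\delta\ge0\text{ for all }\ell\in\mc L_0'\}\qquad\text{for all }\delta\ge0.
\end{equation}
Taking $\delta=0$ shows that $\varphi$ lives in $\{\ell\ge0\}$ for $\ell\in\mc L_0'$. Letting $\delta\to\infty$ shows that $a_\ell\ge1$.

\medskip\noindent\textbf{Step 2: an uncertainty principle.}
Suppose $c\le|\{\ell,\ell'\}|\le1$, with no condition on the gradients. For bounded $y$ and fixed $\theta_1,\theta_2\in C_c^\infty(\R)$, we claim that
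\begin{equation}\label{UP}
(\Pi_\ell-\Pi_{\ell'})y\to0\quad\Longrightarrow\quad\theta_1(\hat\ell)\theta_2(\hat\ell')y\to0.
\end{equation}
After a unitary conjugation, $\hat\ell=x$ and $\hat\ell'=c'D_x$ act in one variable, with $c\le|c'|\le1$. On $L^2(\R)$ the operator $\Pi_\ell-\Pi_{\ell'}$ is injective, because a nonzero function and its Fourier transform cannot both be supported in half-lines. The operator $\theta_1(x)\theta_2(c'D)$ is compact and norm continuous in $c'$. So for every $\eta>0$,
\[
\|\theta_1(\hat\ell)\theta_2(\hat\ell')y\|^2\le\eta\|y\|^2+C_\eta\|(\Pi_\ell-\Pi_{\ell'})y\|^2.
\]
Integration in the other variables proves \eqref{UP}.

\medskip\noindent\textbf{Step 3: choice of a scale.}
Let $\mc L=\mc L_1\cup\dots\cup\mc L_p$. Choose $\psi$ with $\widehat\psi\in C_c^\infty$ and $\psi\ne0$ on $[-3,3]$, and put $\psi_1(s)=s\psi(s)$. For $\rho\ge1$ and $k\in\mc L$ define, with any fixed order of the factors,
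\[
A_{\rho,k}=\Big(\prod_{\ell\in\mc L}\psi(\hat\ell/\rho)\Big)\psi_1(\hat k/\rho).
\]
Schwartz functions of the operators $\hat\ell/\rho$ commute modulo $O(\rho^{-2})$. Let $\psi_0\in C_c^\infty((-2,2))$ equal $1$ on $[-1,1]$, and put $q(\rho)=\la\prod_{\mc L}\psi_0(\hat\ell/\rho)\varphi,\varphi\ra$. Then $q(\rho)\to1$ as $\rho\to\infty$. For fixed $\rho_0$, letting two partners act first and using \eqref{UP} gives $q(\rho_0)=O(\rho_0^{-2})+o(1)$.

Let $0\le\varkappa\le1$ be smooth, supported in $\{1/2<|s|<3\}$ and equal to $1$ on $\{1\le|s|\le2\}$. Each term of $\rho q'(\rho)$ has one factor $-s\psi_0'(s)$, evaluated at some $\hat k/\rho$. Modulo $O(\rho^{-2})$, its operator is $(\varkappa(\hat k/\rho)A_{\rho,k})^*E\,\varkappa(\hat k/\rho)A_{\rho,k}$ with $E$ bounded. Integrating from a large fixed $\rho_0$, we obtain
\begin{equation}\label{frame}
\sum_{k\in\mc L}\int_{\rho_0}^\infty\|\varkappa(\hat k/\rho)A_{\rho,k}\varphi\|^2\frac{d\rho}\rho\ge c_0>0.
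\end{equation}
On the other hand, $\int_0^\infty\|\psi_1(\hat k/\rho)y\|^2d\rho/\rho\le C\|y\|^2$ for every $y$.

Call \emph{errors} the vectors $\Pi_\ell\varphi-\varphi_j$ with $\ell\in\mc L_j$, $j\ge1$, and the vectors $(1-\Pi_\ell)\varphi$ with $\ell\in\mc L_0'$. Their number is bounded, and their norms are at most some $\eta\to0$. Comparison with \eqref{frame} gives $\rho\ge\rho_0$ and $k\in\mc L$ such that $a:=\|\varkappa(\hat k/\rho)A_{\rho,k}\varphi\|>0$ and
\[
\|\psi_1(\hat k/\rho)\varphi_j\|\le Ca\quad(0\le j\le p),\qquad\|\psi_1(\hat k/\rho)y\|\le C\eta a\quad\text{for every error }y.
\]
Relabel so that $k\in\mc L_p$. Choose a sign $\sigma$ with $\|1_{[1/2,3]}(\sigma\hat k/\rho)A_{\rho,k}\varphi\|\ge a/2$.

Let $\e'>0$ be small and fixed. Choose $\theta$ with $\widehat\theta\in C_c^\infty$, $|\theta|\le\e'$ on $(-\infty,0]$, and $|\theta|\ge1/2$ on $[1/2,3]$. Let $A$ be the positive multiple of $\theta(\sigma\hat k/\rho)A_{\rho,k}$ for which $\tilde\varphi=A\varphi$ has norm $1$. Put $\tilde\varphi_j=A\varphi_j$. Then:
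\begin{enumerate}
\item[(a)] $\|(1-\Pi_{\sigma k})\tilde\varphi\|\le C\e'$, with $C$ independent of $\e'$;
\item[(b)] $A$ maps the errors to $o(1)$, and $\|\tilde\varphi_j\|+\rho^{-1}\|\hat\ell\tilde\varphi_j\|\le C_{\e'}$ for $\ell\in\mc L$ and $0\le j\le p$;
\item[(c)] $A$ is a superposition of translations of length at most $\delta:=C_{\e'}/\rho$.
\end{enumerate}

\medskip\noindent\textbf{Step 4: a margin, and the induction.}
By (b) and (c), $\tilde\varphi$ lives in $\{\ell+a_\ell\delta\ge0\}$ for $\ell\in\mc L_0'$. Likewise, for $j\ge1$ and $\ell\in\mc L_j$, the vector $\tilde\varphi_j$ lives in $\{\ell\ge-\delta\}$ and $\tilde\varphi-\tilde\varphi_j$ lives in $\{\ell\le\delta\}$.

Let $\ell'$ be a partner of $\ell$. Apply \eqref{UP} to $\tilde\varphi_j$ and the functions $\rho(\ell+\delta)$ and $(\ell'+\delta)/\rho$. By (b), the factor $\theta_2$ can be removed, by taking it equal to $1$ on larger and larger intervals. Since $\rho\delta$ is constant, $\tilde\varphi_j$ lives in $\{\ell\ge\delta'\}$, where $\delta'=2n\delta$. In the same way $\tilde\varphi-\tilde\varphi_j$ lives in $\{\ell\le-\delta'\}$. Hence
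\[
\Pi_{\ell+s}\tilde\varphi=\tilde\varphi_j+o(1)\qquad(\ell\in\mc L_j,\ |s|\le\delta').
\]
Together with (a), this gives $\|(1-\Pi_{\sigma\ell-\delta'})\tilde\varphi\|\le C\e'+o(1)$ for all $\ell\in\mc L_p$. If $\e'$ is small enough, the induction hypothesis applies to $\tilde\varphi$ and the families
\[
\{\ell+a_\ell\delta:\ell\in\mc L_0'\}\cup\{\sigma\ell-\delta':\ell\in\mc L_p\},\qquad\{\ell\pm\delta':\ell\in\mc L_j\}\quad(1\le j<p).
\]
It gives a point $z'\in\Gamma+[-\delta,\delta]^{2n}$ and signs such that $\sigma_j\ell(z')\ge\delta'$ for $\ell\in\mc L_j$, $1\le j\le p$. There is $z\in\Gamma$ with $|z-z'|\le\delta'$. This point satisfies the conclusion, a contradiction.
\end{proof}

\section{Observability at high frequency}\label{s:high}

We prove Theorem \ref{t:high}. Suppose its hypotheses hold and $\|f_h\|\not\to0$. Let $\gamma$ be the ray given by (P1).

\subsection{The geometric assumption}

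There are compact intervals $I_1,\dots,I_p\subset(0,T)$, with union $I$, such that:
\begin{enumerate}
\item[(G1)] $\gamma(I)\subset\mc C$, and $\gamma$ meets $\p M$ only transversally between $\min I$ and $\max I$;
\item[(G2)] every ray close to $\gamma$ meets $\Sigma$ at a time in a fixed compact subset of $\bigcup_j\Int I_j$;
\item[(G3)] if $\gamma$ has no chord, then $x_1\circ\gamma\not\equiv0$ on each $I_j$.
\end{enumerate}
Indeed, if $\gamma$ crosses $\Sigma$, one interval on which $x_1\circ\gamma$ changes sign is enough. Otherwise, the compact set $\{t:(t,\gamma(t))\in\mc K\}$ is covered by finitely many components $\Omega_j$ of $\{t\in(0,T):\gamma(t)\in\mc C\}$. Choose $I_j\subset\Omega_j$ containing the corresponding part of this set in its interior. Unless $\Omega_j$ is a chord, we can also include a time at which $x_1\circ\gamma\ne0$. Then (G1) follows from (B), and (G2) follows from GCC and the continuity of the flow.

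Call $I_j$ \emph{flat} if $x_1\circ\gamma\equiv0$ on it. If a flat interval occurs, the sequence is strongly invisible by (G3).

Fix $t_0\in I$, and let $z_0$ be the covector at time $t_0$ given by (P1). Pass to the corresponding subsequence. Near $\gamma(t_0)$, use coordinates in which the volume is Lebesgue measure, so that $z_0\in\R^{2n}$. Let $B$ be microlocalized in a small neighborhood of $z_0$, and microlocally the identity near the closure of an open set $\mc V\ni z_0$. Put
\[
\mc U_t=U(t-t_0)B:L^2(\R^n)\to L^2(M),\qquad\dot{\mc U}_t=ih\p_t\mc U_t,\qquad b=\mc U_t^*\dot u(t).
\]
The vector $b$ does not depend on $t$. For $t\in I$, (P2) shows that $\mc U_t$ is a Fourier integral operator, with range supported in a fixed compact subset of $\mc C$. This holds modulo $O(h^\infty)$ errors, which are harmless below and which we suppress. Fix $\chi$ satisfying \eqref{weak} and equal to $1$ near the product of $I$ with the projection of this set to $\Sigma$.

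Let $d_t(z)$ be the coordinate $x_1$ at time $t$ of the ray through $z$ at time $t_0$. Let $p_t(z)=|\xi|_g\p_td_t(z)$ be its normal momentum. Extend both from a neighborhood of the microsupport of $B$ to compactly supported functions. By Egorov's theorem,
\begin{equation}\label{egorov}
x_1\mc U_t=\mc U_td_t^w+O(h),\qquad hD_{x_1}\mc U_t=\mc U_tp_t^w+h\,\mc U_t',
\end{equation}
where $\mc U_t'$ is bounded and compactly microlocalized.

\subsection{Localization to balls of radius $r$}

Let $Z=(Z_1,\dots,Z_{2n})$ be the semiclassical position and momentum operators. The operator $T_\zeta=e^{i\zeta\cdot Z/r}$ is a translation of length $r^2|\zeta|$. Fix $\alpha\in C_c^\infty(\{|\zeta|<1\})$ with $\|\alpha\|_{L^2}=1$, and put
\[
A_z=(2\pi r)^{-n}\int\alpha(\zeta)e^{-i\zeta\cdot z/r}T_\zeta\,d\zeta,\qquad b_z=A_zb.
\]
For any bounded operator $E$ into a Hilbert space, Plancherel's theorem gives
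\begin{equation}\label{planch}
\int\|EA_zy\|^2dz=\int|\alpha(\zeta)|^2\|ET_\zeta y\|^2d\zeta .
\end{equation}
Define
\[
\|y\|_z^2=\|y\|^2+r^{-2}\sum_i\|(Z_i-z_i)y\|^2+r^{-4}\sum_{i,j}\|(Z_i-z_i)(Z_j-z_j)y\|^2.
\]
Integration by parts in $\zeta$ shows that $r^{-1}(Z_i-z_i)A_z$ has the same form as $A_z$, with an amplitude bounded in $C_c^\infty$. Hence
\begin{equation}\label{moments}
\int\|A_zy\|_z^2\,dz\le C\|y\|^2.
\end{equation}
Let $q$ be a symbol bounded with all its derivatives, and let $\ell$ be its affine Taylor polynomial at $z$. Taylor's formula, the composition formula and $h\le r^2$ give
\begin{equation}\label{taylor}
\|(q^w-q(z))y\|\le Cr\|y\|_z,\qquad\|(q^w-\hat\ell)y\|\le Cr^2\|y\|_z.
\end{equation}
Also $[T_\zeta,q^w]=O(r^2)$. These facts imply $\int q(z)\|b_z\|^2dz=\la q^wb,b\ra+O(r)$. By the choice of $z_0$,
\begin{equation}\label{mass}
\liminf_{h\to0}\int_{\mc V}\|b_z\|^2dz>0.
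\end{equation}

\begin{lemma}\label{l:local}
Let $S$ be $\mc U_tT_\zeta\mc U_t^*$ or $\mc U_tT_\zeta\dot{\mc U}_t^*$, with $t\in I$ and $|\zeta|\le1$. Then $S$ is uniformly bounded on $L^2$ and for the norm $\mc N$. There is $C_1$ such that its kernel is $O(h^\infty)$ in $C^\infty$ where $|x_1-y_1|\ge C_1r^2$.
\end{lemma}

\begin{proof}
We have $T_\zeta=e^{i\tau\zeta\cdot Z/h}$ with $\tau=r^2$. Treat $\tau$ as a free parameter. Then $S$ is a smooth family of Fourier integral operators, pseudodifferential at $\tau=0$. Its kernel is therefore
\[
(2\pi h)^{-n}\int e^{i((x-y)\cdot\eta+\tau\Phi(x,\eta))/h}a(x,\eta)\,d\eta,
\]
with $\Phi$ bounded in $C^\infty$ and $a$ bounded in $C_c^\infty$. If $|x-y|\ge C_1\tau$, each integration by parts in $\eta$ gains $h/|x-y|=O(r)$. The formula also shows that $[r^2D_{x_1},S]=O(r)$ on $L^2$. Interpolation gives the bound for $\mc N$.
\end{proof}

From now on $L\ge1$ is a large parameter and $m=Lr^2$. Constants $C$ do not depend on $L$, while $C_L$ and $o(1)$ may. Choose a smooth $0\le G_+\le1$ equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$, and put $G_-(X)=G_+(-X)$. Choose $\psi\in C_c^\infty(\R)$ equal to $1$ near $[-2L,2L]$, and put
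\[
\mc E(z)=r^{-1}\int_I\mc N\big(\psi(x_1/r^2)\mc U_tb_z\big)^2dt.
\]
We have $\mc U_tT_\zeta b=\mc U_tT_\zeta\mc U_t^*\dot u(t)$. By \eqref{planch}, Lemma \ref{l:local}, and Proposition \ref{p:layer} with a wider cutoff,
\begin{equation}\label{Esmall}
\int\mc E(z)\,dz\to0.
\end{equation}

\begin{lemma}\label{l:compare}
Let $z\in\mc V$, and let $\ell_t$ be the affine Taylor polynomial of $d_t$ at $z$. For $G=G_\pm$ or $G=1-G_\pm$, and $t\in I$,
\begin{equation}\label{compare}
\big|\la G(x_1/m)\mc U_ty,\mc U_ty\ra-\la G(\hat\ell_t/m)y,y\ra\big|\le C(L^{-1}+r)\|y\|_z^2.
\end{equation}
If $s,t$ belong to the same $I_j$, then
\begin{equation}\label{flux}
\big|\la(G(\hat\ell_t/m)-G(\hat\ell_s/m))b_z,b_z\ra\big|\le(CL^{-1}+o(1))\|b_z\|_z^2+C_L\mc E(z).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{egorov} and \eqref{taylor}, $\|(x_1\mc U_t-\mc U_t\hat\ell_t)y\|\le Cr^2\|y\|_z$. The operator $e^{is\hat\ell_t/m}$ is a translation of length $O(|s|r)$, so it multiplies $\|\cdot\|_z$ by at most $C\la s\ra^2$. Duhamel's formula gives
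\[
\|(e^{isx_1/m}\mc U_t-\mc U_te^{is\hat\ell_t/m})y\|\le CL^{-1}|s|\la s\ra^2\|y\|_z.
\]
Now \eqref{compare} follows from \eqref{fourier}, since $\|\mc U_t^*\mc U_ty-y\|\le Cr\|y\|_z$ by \eqref{taylor}.

The function $w=\mc U_tb_z$ solves the wave equation. Put $q(t)=\operatorname{Re}\la G(x_1/m)ih\p_tw,w\ra$. Integration by parts gives
\[
q'(t)=m^{-1}\operatorname{Re}\la G'(x_1/m)hD_{x_1}w,w\ra .
\]
Since $m^{-1}hD_{x_1}=(Lr)^{-1}r^2D_{x_1}$, we have $|q'(t)|\le C_Lr^{-1}\mc N(\psi(x_1/r^2)w)^2$. So $q$ varies by at most $C_L\mc E(z)$ on $I_j$. Let $\tau=|\xi|_g$, evaluated at $z$. By \eqref{taylor},
\[
\|(h\Lambda-\tau)w\|\le\tau^{-1}\|(h^2\Lambda^2-\tau^2)Bb_z\|\le Cr\|b_z\|_z.
\]
Thus $q(t)=\tau\la G(x_1/m)w,w\ra+O(r)\|b_z\|_z^2$, and \eqref{flux} follows from \eqref{compare}.
\end{proof}

\subsection{Rays that stay close to $\Sigma$}

Estimate \eqref{flux} shows that a piece $b_z$ lying on one side of $\Sigma$ at one time stays there throughout $I_j$. It remains to treat pieces that do not visibly lie on either side. Put
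\[
\mc F_j=\{z\in\mc V:\sup_{t\in I_j}|d_t(z)|\le h^{3/10}\}.
\]
If $\mc V$ and $h$ are small, $\mc F_j$ is empty unless $I_j$ is flat.

\begin{lemma}\label{l:flat}
Let $I_j$ be flat. There are bounded vectors $b_j^\pm$, independent of $L$, with $b_j^++b_j^-=b$, and functions $e_j\ge0$ with $\int_{\mc F_j}e_j^2dz\to0$, with the following property. For $z\in\mc F_j$, every subinterval of $I_j$ of length $r$ contains a time $t$ such that
\begin{equation}\label{good}
\sum_\pm\big\|(1-G_\pm(x_1/m))\mc U_tA_zb_j^\pm\big\|\le e_j(z).
\end{equation}
\end{lemma}

\begin{proof}
Let $H_\pm$ be the indicator function of $\{\pm x_1>0\}$, and put
\[
b^\pm(t)=\tfrac12\big(\mc U_t^*H_\pm\dot u(t)+\dot{\mc U}_t^*H_\pm u(t)\big).
\]
Then $b^+(t)+b^-(t)=b$. Let $b_j^\pm$ be the value at the left endpoint of $I_j$. By Lemma \ref{l:local}, the function $(1-G_\pm(x_1/m))\mc U_tT_\zeta b^\pm(t)$ depends only on $u$ and $\dot u$ in $|x_1|\le(2L+C_1)r^2$. So \eqref{planch} and Proposition \ref{p:layer} give
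\[
\int r^{-1}\int_{I_j}\big\|(1-G_\pm(x_1/m))\mc U_tA_zb^\pm(t)\big\|^2dt\,dz\to0.
\]
By Chebyshev's inequality in $t$, it now suffices to prove
\begin{equation}\label{maximal}
\int_{\mc F_j}\sup_{t\in I_j}\|A_z(b^+(t)-b_j^+)\|^2dz\to0.
\end{equation}

\medskip\noindent\textbf{Step 1: a short time trace bound.}
For every interval $\mc J\subset I_j$,
\begin{equation}\label{trace}
\|\mc U_tk\|_{L^2(\mc J\times\Sigma)}\le Ch^{-1/4}|\mc J|^{1/4}\|k\|.
\end{equation}
We use the $TT^*$ method, as in \cite{BGT}, and may assume $|\mc J|$ is small. The kernel of $\mc U_t\mc U_s^*$ restricted to $\Sigma\times\Sigma$ is
\[
(2\pi h)^{-n}\int e^{i((x'-y')\cdot\eta'-(t-s)\Psi)/h}a\,d\eta,\qquad\Psi=(\eta_1^2+|\eta'|_g^2)^{1/2}+O(t-s).
\]
Since $\gamma$ is tangent to $\Sigma$, we have $|\eta'|\ge c$ on the support of $a$, and so $\p_{\eta_1}^2\Psi\ge c$. For $|t-s|\ge h$, apply stationary phase in $\eta_1$. The result is $h^{-1}(h/|t-s|)^{1/2}$ times an $L^2$-bounded Fourier integral operator on $\Sigma$, with phase $(x'-y')\cdot\eta'+O(t-s)$. For $|t-s|\le h$ the norm is $O(h^{-1})$. In both cases it is $O((h|t-s|)^{-1/2})$, and Schur's test in time gives \eqref{trace}.

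\medskip\noindent\textbf{Step 2: the normal trace.}
Let $k=\int_{\mc F_j}A_z^*k_z\,dz$, where $\int\|k_z\|^2dz\le1$. Then $\|k\|\le1$. For a real symbol $q$,
\[
\|q^wk\|\le C\big(\sup_{\mc F_j}|q|+r\big).
\]
This follows by duality from \eqref{moments}, \eqref{taylor} and the bound $\int\|[A_z,q^w]y\|^2dz\le Cr^4\|y\|^2$. Interpolating between the $C^0$ and $C^{12}$ norms of $t\mapsto d_t(z)$ gives $|p_t|+|\p_tp_t|\le Ch^{1/4}$ on $\mc F_j$. Write $p_t^wk=p_s^wk+\int_s^t(\p_\tau p_\tau)^wk\,d\tau$, with $s$ the left endpoint of $\mc J$. The trace of $h\,\mc U_t'k$ is $O(h^{1/2})$ at each time. Hence \eqref{egorov} and \eqref{trace} give
\begin{equation}\label{ntrace}
\|h\p_\nu\mc U_tk\|_{L^2(\mc J\times\Sigma)}\le C|\mc J|^{1/4}.
\end{equation}

\medskip\noindent\textbf{Step 3: summation over dyadic intervals.}
With $w=\mc U_tk$, Green's formula gives
\[
2\frac d{dt}\la b^+(t),k\ra=i\int_\Sigma\big(u_D\,h\p_\nu\bar w-u_N\bar w\big)dS.
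\]
Let $\Delta_{\mc J}$ be the increment of $b^+$ over $\mc J$. By \eqref{trace}, \eqref{ntrace} and duality,
\[
\Big(\int_{\mc F_j}\|A_z\Delta_{\mc J}\|^2dz\Big)^{1/2}\le C|\mc J|^{1/4}\big(\|\chi u_D\|_{L^2(\mc J\times\Sigma)}+h^{-1/4}\|\chi u_N\|_{L^2(\mc J\times\Sigma)}\big)+O(h^\infty)|\mc J|.
\]
We conclude by the Rademacher--Menshov argument; compare \cite{CK}. Let $\mc D_i$ be the partition of $I_j$ into $2^i$ equal intervals. Binary expansion of $t$ gives
\[
\sup_t\|A_z(b^+(t)-b_j^+)\|\le\sum_{i\ge0}\Big(\sum_{\mc J\in\mc D_i}\|A_z\Delta_{\mc J}\|^2\Big)^{1/2}.
\]
The $L^2(\mc F_j)$ norm of the right side is at most $C\sum_i2^{-i/4}(\|\chi u_D\|+h^{-1/4}\|\chi u_N\|)+O(h^\infty)$. This tends to $0$ by strong invisibility, which proves \eqref{maximal}.
\end{proof}

\subsection{End of the proof of Theorem \ref{t:high}}

Extend $e_j$ by $0$ outside $\mc F_j$. By \eqref{moments}, \eqref{mass}, \eqref{Esmall} and Lemma \ref{l:flat}, for each small $h$ there is $z\in\mc V$ with $b_z\ne0$ and
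\begin{equation}\label{choice}
\|b_z\|_z+\sum_{j\text{ flat},\,\pm}\|A_zb_j^\pm\|_z\le C_0\|b_z\|,\qquad\mc E(z)+\sum_{j\text{ flat}}e_j(z)^2=o(1)\|b_z\|^2.
\end{equation}
Here $C_0$ does not depend on $L$. Put $\varphi=b_z/\|b_z\|$, and let $\ell_t$ be as in Lemma \ref{l:compare}. The gradients $\nabla\ell_t$ are bounded above and below. We build the families of Proposition \ref{p:linear}.

First put in $\mc L_0$ the functions $z'\mapsto C_2r\pm(z_i'-z_i)$, for $1\le i\le2n$. By \eqref{choice}, each satisfies $\|(1-\Pi_\ell)\varphi\|\le C_0/C_2$.

Suppose $z\notin\mc F_j$. Then $\sigma_jd_s(z)>h^{3/10}$ for some $s\in I_j$ and some sign $\sigma_j$. Since $\|(\hat\ell_s-d_s(z))\varphi\|\le Cr=o(h^{3/10})$, we have $\la G_{\sigma_j}(\hat\ell_s/m)\varphi,\varphi\ra\to1$. By \eqref{flux},
\[
\|(1-\Pi_{\sigma_j\ell_t-m})\varphi\|^2\le CL^{-1}+o(1)\qquad(t\in I_j).
\]
Choose a finite set $\mc T_j\subset I_j$ meeting every subinterval of length $r$. Put the functions $\sigma_j\ell_t-m$, $t\in\mc T_j$, in $\mc L_0$, and let $\mc L_j$ be empty.

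Suppose $z\in\mc F_j$. Choose a finite set $\mc T_j$ of times satisfying \eqref{good} and meeting every subinterval of length $2r$. Put
\[
\mc L_j=\{\ell_t\pm m:t\in\mc T_j\},\qquad\varphi_j=A_zb_j^+/\|b_z\|.
\]
By \eqref{good}, \eqref{compare} and \eqref{choice}, both $\|(1-\Pi_{\ell_t-m})\varphi_j\|^2$ and $\|\Pi_{\ell_t+m}(\varphi-\varphi_j)\|^2$ are at most $CL^{-1}+o(1)$. Hence $\|\Pi_\ell\varphi-\varphi_j\|^2\le CL^{-1}+o(1)$ for $\ell\in\mc L_j$. Moreover, $|\p_t\{d_s,d_t\}|$ at $t=s$ equals $|\xi'|_g^2/|\xi|_g^3$ evaluated along the ray, which is bounded below on a flat interval. So $|\{\ell_s,\ell_t\}|\ge c|s-t|$ for $|s-t|\le c$. Thus $\mc L_j$ is paired, with a constant independent of $h$ and $L$.

Let $\e$ be given by Proposition \ref{p:linear}. Fix $C_2>C_0/\e$, then $L$ large, and then take $h$ small. We obtain signs $\sigma_j$ and a point $z'$ with $|z'-z|\le CC_2r$ such that $\sigma_j\ell_t(z')\ge Lr^2$ for all $j$ and all $t\in\mc T_j$. By Taylor's formula,
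\[
\sigma_jd_t(z')\ge(L-CC_2^2)r^2\qquad(t\in\mc T_j).
\]
Consecutive times of $\mc T_j$ are at most $2r$ apart, and $\p_t^2d_t$ is bounded. Between them, this lower bound decreases by at most $Cr^2$. So if $L$ is large enough, $d_t(z')\ne0$ for every $t\in I_j$ at distance at least $2r$ from its endpoints. This contradicts (G2). \qed

\section{Observability and controllability}\label{s:end}

Assume GCC and (B). There are $\chi\in C_c^\infty(\mc O)$ and $C,h_0>0$ such that
\begin{equation}\label{semi}
\|f\|\le C\big(\|\chi u_D\|+h^{-\beta}\|\chi u_N\|\big)\qquad(f\in E_h,\ u=U(t)f,\ h<h_0).
\end{equation}
Otherwise, an exhaustion of $\mc O$ by cutoffs would produce a normalized invisible sequence, contradicting Theorem \ref{t:high}. By complex conjugation, \eqref{semi} also holds for $u=U(-t)f$. We shall also use that an eigenfunction with zero Cauchy data on $\Sigma$ vanishes \cite[Theorem 1.1]{GL}.

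\subsection{Eigenfunctions}

For large $\lambda$, Theorem \ref{t:eig} is \eqref{semi} with $f=\phi$ and $h=1/\lambda$. The finitely many remaining eigenspaces are handled by unique continuation. In Theorem \ref{t:simple}, GCC holds with $\mc K=[1,T-1]\times\Sigma$ for large $T$.

For Theorem \ref{t:weighted}, take $0\ne\chi=\chi(t)$. Write the time frequency as $hD_t=-1+h\tau$. Then $W$ and $W_\lambda$ differ by a factor between $C^{-1}\la\tau\ra^{-2}$ and $C\la\tau\ra^2$. Since $\widehat\chi$ is a Schwartz function,
\[
\|W^{\pm1/4}\chi(t)e^{-it\lambda}a\|_{\mc H}\asymp\|W_\lambda^{\pm1/4}a\|_{L^2(\Sigma)}.
\]
If the lower bound failed for large $\lambda$, we would thus obtain a normalized weakly invisible sequence, contradicting Theorem \ref{t:high}. Small $\lambda$ are handled as before. The reverse inequality is Proposition \ref{p:upper}. \qed

\subsection{Proof of Theorem \ref{t:control}}

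\textbf{(i)$\Rightarrow$(ii).}
Let $u$ be a solution with data $\mathbf u\in L^2\times H^{-1}$. Its traces are tempered distributions in $t$ with values in $L^2(\Sigma)$, and they depend continuously on $\mathbf u$. Choose $\vartheta\in C_c^\infty((1/2,2))$ with $\sum_k\vartheta(2^{-k}\tau)^2=1$ for $\tau>0$. Apply \eqref{semi} to $\vartheta(\pm2^{-k}D_t)u$ with $h=2^{-k}$.

Let $\tilde\chi\in C_c^\infty(\mc O)$ equal $1$ near $\supp\chi$. The operator $\chi\vartheta(\pm2^{-k}D_t)(1-\tilde\chi)$ maps the traces of $u$ to $O(2^{-kN})\|\mathbf u\|_{L^2\times H^{-1}}$, for every $N$. Multiply \eqref{semi} by $2^k$, square, and sum over large $k$. This gives
\begin{equation}\label{relaxed}
\|\mathbf u\|_{H^1\times L^2}\le C\Obs_{\tilde\chi}(u)+C\|\mathbf u\|_{L^2\times H^{-1}}.
\end{equation}

Consider the space of solutions with data in $L^2\times H^{-1}$ whose two traces vanish on $\mc O$. By \eqref{relaxed}, its elements have finite energy, and it is finite dimensional. It is therefore invariant under $\p_t$. An eigenvector of $\p_t$ in this space has the form $e^{i\lambda t}\phi$, where $\phi$ is an eigenfunction with zero Cauchy data. So the space is trivial.

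If (ii) failed for every cutoff, there would be a sequence with $\|\mathbf u\|_{H^1\times L^2}=1$ and $\Obs_\chi(u)\to0$ for all $\chi$. Its weak limits lie in the space above, so it tends to $0$ in $L^2\times H^{-1}$. This contradicts \eqref{relaxed}.

\medskip\noindent\textbf{(ii)$\Rightarrow$(iii).}
The solution of \eqref{control} vanishes for $t\ge T$ if and only if
\begin{equation}\label{dual}
\la f_0,u|_\Sigma\ra-\la f_1,\p_\nu u|_\Sigma\ra=\la v_0,\p_tu(0)\ra-\la v_1,u(0)\ra
\end{equation}
for every free solution $u$ that is a finite sum of modes. By (ii), the right side is a bounded linear functional of $(\chi u|_\Sigma,\chi\p_\nu u|_\Sigma)\in H^1(\R;L^2)\times H^\beta(\R;L^2)$. By the Hahn--Banach theorem it is represented by a pair $(k_0,-k_1)$ in the dual space. Take $f_i=\chi k_i$.

\medskip\noindent\textbf{(iii)$\Rightarrow$(iv)} is trivial.

\medskip\noindent\textbf{(iv)$\Rightarrow$(i).}
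Choose $f\in L^2(M)$ whose wavefront set contains $T^*(\Int M)\setminus0$, and let $(v_0,v_1)$ be the data of $U(t)f$. Let $\mc K$ be the support of a pair of controls for these data. If GCC fails, some ray misses $\mc K$. After a small perturbation, it starts in $\Int M$. The solution $v$ is singular on this ray near $t=0$. By propagation of singularities \cite{MS}, it is still singular on it after time $T$, a contradiction. \qed

\medskip
The optimality statements are proved in Section \ref{s:opt}.

\appendix
\section{Sharpness and counterexamples}\label{s:examples}

Below $h=1/\lambda$ and $R_\lambda=1+h^2\Delta_\Sigma$.

\subsection{Optimality of the exponents}\label{s:opt}

Let $\Sigma$ be the equator of $S^2$, so that GCC holds for $T>\pi$. For even $l$, the normalized zonal harmonic $Y_l^0$ has zero normal derivative on $\Sigma$ and bounded restriction. The normalized harmonic $\phi_l=Y_l^{l-1}$ vanishes on $\Sigma$, and $\|\p_\nu\phi_l\|_{L^2(\Sigma)}\le C\lambda^{3/4}$ \cite[Proposition 1.10]{GL}. This proves the last assertion of Theorem \ref{t:simple}.

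Suppose that $(v_0,0)$ can be controlled with $f_1\in H^{-s}(\R;L^2(\Sigma))$, where $0\le s<1/4$. Taking $u=e^{i\lambda t}\phi_l$ in \eqref{dual} gives $|\la v_0,\phi_l\ra|\le C\lambda^{s-1/4}$. This fails for a suitable lacunary $v_0\in L^2$.

\subsection{Proof of Theorem \ref{t:false}(a)}

Let $\Sigma=\{|x|=1/2\}$ and $\phi=J_l(\lambda|x|)e^{il\theta}$. Here $\lambda\in[2l-C,2l]$ is a zero of $J_l$; one exists by Sturm comparison. On the mode $e^{il\theta}$ we have $R_\lambda=1-4l^2/\lambda^2\le0$. The standard asymptotics \cite[\S10.19]{DLMF} give
\[
\|\phi\|_{L^2}=\sqrt\pi|J_l'(\lambda)|\le Cl^{-1/2},\qquad|J_l'(\lambda/2)|\ge cl^{-2/3}.
\]
Hence $\mathsf N(\phi)/\|\phi\|\ge cl^{1/4-2/3+1/2}=cl^{1/12}$.

\subsection{Proof of Theorem \ref{t:false}(b)}

Let $x$ be the latitude and $s$ the longitude on $S^2$. Let $\Sigma=\{x=F(s)\}$, where $F$ is smooth, small, and has infinitely many simple zeros. Take the normalized eigenfunction $\phi=c_l(\cos x\,e^{is})^l$, for which $c_l^2\sim(2\pi)^{-1}(\pi h)^{-1/2}$.

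Consider a simple zero of $F$, where $\Sigma$ crosses the equator at an angle $\alpha$. Near it, $\phi|_\Sigma$ is a Gaussian wave packet. Its semiclassical frequency is $\cos\alpha$, and its mass tends to $(2\pi\sin\alpha)^{-1}$. The symbol of $R_\lambda$ at its center is $\sin^2\alpha$.

Fix $N$ simple zeros, with angles $\alpha_i$. Choose $\theta\in C_c^\infty((0,\infty))$ with $0\le\theta(\kappa)\le\kappa^{1/4}$, and equality at each $\sin^2\alpha_i$. The operator $\theta(R_\lambda)$ is pseudodifferential, hence pseudolocal, and $\|\phi|_\Sigma\|=O(h^{-1/4})$. Therefore
\[
\liminf\mathsf D(\phi)^2\ge\liminf\|\theta(R_\lambda)\phi|_\Sigma\|^2\ge\sum_{i=1}^N\frac{\sin\alpha_i}{2\pi\sin\alpha_i}=\frac N{2\pi}.
\]
Since $N$ is arbitrary, $\mathsf D(\phi)\to\infty$.

\subsection{Proof of Theorem \ref{t:false}(c)}

Write points of $S^3$ as $(\varpi\cos x,\sin x)$ with $\varpi\in S^2$. We take $\Sigma=\{x=F(\varpi)\}$ with $F$ smooth, small and odd. The function $x-F(\varpi)$ changes sign under the antipodal map, so every geodesic segment of length $\pi$ meets $\Sigma$. The idea is that fine corrugations lengthen $\Sigma$, and so move the trace of a Gaussian beam away from the glancing set.

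Let $C_k\subset S^2$ be the great circle through the poles with longitude $1/k$. Let $(s,y)$ be Fermi coordinates about $C_k$, with the poles at $s=0$ and $s=\pi$. Choose a smoothed sawtooth function $p=p_k$ that vanishes near $0$ and $\pi$, satisfies $p(s+\pi)=-p(s)$, and has
\[
|p|\le k^{-2},\qquad|p'|\le k,\qquad|p'|=k\ \text{ outside a set of measure }1/k.
\]
Put $F_k=p_k(s)\vartheta_k(y)$. Here $\vartheta_k$ is an even cutoff, equal to $1$ near $0$, so narrow that $\supp F_k$ misses every $C_j$ with $j\ne k$. Define
\[
F=\sum_{k\ge2}h_k^{1/2}F_k,\qquad h_k^{-2}=(l_k+1)(l_k+3).
\]
The integers $l_k$ are chosen inductively, with $h_1$ a small constant. We require $\|h_k^{1/2}F_k\|_{C^{k+10}}\le2^{-k}h_{k-1}^{10}$. We also require that the errors written $o(1)$ below be at most $k^{-2}$. This is possible because they tend to $0$ as $h_k\to0$, with $F_2,\dots,F_k$ and $h_2,\dots,h_{k-1}$ fixed. Then $F$ is smooth and odd.

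Fix $k$ and write $h=h_k$, $l=l_k$. In a neighborhood of $C_k$ independent of $h$, we have $F=h^{1/2}p(s)+O_{C^{10}}(h^{10})$. Put
\[
\mathbf e=h^{-1/4}(\cos y\,e^{is})^l,\qquad\phi=h^{-3/4}\sin x\,(\cos x)^l\,\mathbf e .
\]
Then $\mathbf e$ is a spherical harmonic of degree $l$ on $S^2$, exponentially small away from $C_k$, and $\|\mathbf e\|\asymp1$. The function $\phi$ is a spherical harmonic of degree $l+1$ on $S^3$, with $\lambda=1/h$ and $\|\phi\|\asymp1$. Identify $\Sigma$ with $S^2$. The unit normal is proportional to $\p_x-\cos^{-2}x\,\nabla F$. Expanding in $h$, we find
\begin{align}
h^{1/4}\phi|_\Sigma&=\big(pe^{-p^2/2}+o(1)\big)\mathbf e,\label{A1}\\
h^{-1/4}h\p_\nu\phi|_\Sigma&=(1-p^2-ipp')e^{-p^2/2}\mathbf e+o_{L^2}(1)=\mathbf e+O_{L^2}(1/k).\label{A2}
\end{align}
The error in the coefficient in \eqref{A1} is $o(1)$ in $C^2$ near $C_k$.

Near $C_k$, the induced metric is $(1-hp^2)g_{S^2}+hp'^2ds^2+O(h^2)$. Also $h^{-1}(1-h^2l(l+1))\to3$. Hence, for $a=a(s)$,
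\begin{equation}\label{A3}
h^{-1}R_\lambda(a\mathbf e)=\big((3+p'^2-p^2)a+2ia'\big)\mathbf e+o_{L^2}(1).
\end{equation}

Take $a=1$. Since $|\mathbf e|$ does not depend on $s$, we get $\|(h^{-1}R_\lambda-k^2)\mathbf e\|\le Ck^{3/2}$. The part of $\mathbf e$ with spectrum in $\{h^{-1}R_\lambda<k^2/2\}$ is therefore $O(k^{-1/2})$. With \eqref{A2}, this gives
\[
\mathsf N(\phi)=\big\|(h^{-1}(R_\lambda)_++1)^{-1/4}h^{3/4}\p_\nu\phi|_\Sigma\big\|\le Ck^{-1/2}.
\]

Next, \eqref{A1} gives $\|h^{1/4}\phi|_\Sigma\|\le Ck^{-2}$. Formula \eqref{A3} with $a=pe^{-p^2/2}$ gives $\|h^{-1}R_\lambda(h^{1/4}\phi|_\Sigma)\|\le Ck$. By interpolation,
\[
\mathsf D(\phi)\le\big\|\,|h^{-1}R_\lambda|^{1/4}h^{1/4}\phi|_\Sigma\big\|\le Ck^{-3/2}k^{1/4}.
\]
Both quantities tend to $0$ as $k\to\infty$. \qed

\end{document}
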